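\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\dirac}{/\!\!\!\nabla}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title{An Elementary Proof of the Reeh-Schlieder Property for the Dirac Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that all ground and KMS states of the Dirac field
on a static, or only stationary, globally hyperbolic 4 dimensional spacetime
have the Reeh-Schlieder property. It rests on an energy cutoff and one
commutator identity, and assumes no unique continuation theorem.
\end{abstract}

\section{Notations}

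The metric has signature $(+,-,-,-)$, and inner products are antilinear in the
first argument. The Dirac matrices are taken in the standard representation,
so $\gamma^1,\gamma^2,\gamma^3$ are antihermitian, anticommute and have square
$-1$. We write\vspace{0.3cm}\\
$\Gamma_0(E) \quad\ldots$ smooth sections of a bundle $E$ with compact support,\\
$H^r_\loc \quad\ldots$ local Sobolev space of order $r\in\mathbb{Z}$.\vspace{0.3cm}

Let $D=\sum_j d^j(x)\partial_j+d(x)$ be an operator on an open set
$X\subset\rz^3$ whose coefficients are smooth $4\times4$ matrices. Its symbol is
$\sigma_D(k)=\sum_j d^jk_j$ for $k\in\rz^3$, so that $[D,s]=\sigma_D(ds)$ for a real
function $s$. We say that $D$ is of \emph{Dirac type} if, at every point and for
every $k\neq0$, the matrix $\sigma_D(k)$ is a positive multiple of a unitary
matrix. The formal adjoint $D^*$, the transpose $D^T$ and the $L^2$-norm
$\|\cdot\|$ refer to Lebesgue measure.

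An operator of Dirac type is elliptic. We shall use interior regularity in its
usual form (\cite{Taylor}, Chapter 5, \S11): if $u$ and $Du$ lie in $H^r_\loc$,
then $u\in H^{r+1}_\loc$, and for open sets $X'\Subset X''\Subset X$
\begin{equation}\label{reg}
 \|u\|_{H^{r+1}(X')}\leq C\left(\|Du\|_{H^r(X'')}+\|u\|_{H^r(X'')}\right)
\end{equation}
with $C$ independent of $u$.

\section{Introduction}

Reeh and Schlieder \cite{RS} found that the fields in an arbitrarily small
region of Minkowski space generate a dense set of vectors from the vacuum. On a
spacetime with a timelike Killing flow one asks the same of ground and KMS
states. Verch \cite{Verch} treated the ground state of the scalar field on
ultrastatic spacetimes. Strohmaier proved the property for the Dirac field on
static spacetimes \cite{S1}, and then for a general class of linear fields on
stationary spacetimes \cite{S2}.

The main step is to show that a solution of the field equation which vanishes
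on an open tube of Killing orbits vanishes everywhere. In \cite{S1} the solution
is continued to imaginary time. In \cite{S2} it is expanded in generalized
eigenvectors, by means of nuclear spaces and the Gelfand-Maurin theorem. Both
proofs pass to a second order elliptic equation and end by quoting Aronszajn's
unique continuation theorem \cite{Aron}. Related results on spectral subspaces of
Riemannian Dirac operators are due to B\"ar \cite{Baer}, who reduces to unique
continuation for eigensections, and to B\"ar and Strohmaier \cite{BS}.

We show that one can dispense with both the reduction and the quoted theorem.
Consider all solutions which vanish on the tube and have energy in $[-E,E]$. The
time derivative is a bounded operator on this space. If we take the supremum of
a weighted norm over its unit ball, the time derivative therefore costs only a
factor $E$, \emph{whatever the weight}. It can then be absorbed, like a bounded
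potential, in the simplest Carleman inequality for the spatial Dirac operator.

That inequality and the cutoff argument which goes with it are known; see
Booss-Bavnbek and Wojciechowski (\cite{BW}, Chapter 8) and \cite{BMW}. We derive
it in a few lines by commuting an operator with its adjoint, a device familiar
from H\"ormander's work (\cite{Hoer}, Chapter VIII). The passage from tubes to
bounded regions is the usual Reeh-Schlieder argument, for which we follow
\cite{S1}. What we add is the use of the supremum over a space of bounded energy.
All these steps are proved below.

\section{The free Dirac field}

We work with Dimock's construction \cite{Dimock}, in the form used in \cite{S1}.
Throughout, $M$ is a connected, oriented, time-oriented, globally hyperbolic
Lorentzian manifold of dimension 4, with spin structure $SM$ and Dirac bundle
$DM$. The Dirac conjugate of a section $f$ is the section $f^+$ of $D^*M$. Let
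$$P=-i\dirac+m,\qquad m\geq0,$$
and let $S$ be the difference of the retarded and advanced fundamental solutions
of $P$. The classes $[f]$ in $\mathcal{K}=\Gamma_0(DM)/\ker S$ carry the inner product
$$\langle[f],[h]\rangle=-i\int_M(f^+,Sh)\,d\mathrm{vol}.$$

\begin{pro}\label{basic}
One has $[Pf]=0$ for all $f\in\Gamma_0(DM)$. For each compact subset of $M$ there
are $C$ and $j$ such that $\|[f]\|\leq C\|f\|_{C^j}$ for all $f$ supported in it.
\end{pro}
\begin{proof}
The first claim is the identity $SP=0$. The sections supported in a compact set
form a Fr\'echet space, on which
$\|[f]\|=\sup_{\|[h]\|\leq1}|\int_M(f^+,Sh)\,d\mathrm{vol}|$
is a pointwise finite supremum of continuous seminorms. It is continuous by the
uniform boundedness principle.
\end{proof}

Let $\mathcal{K}^+$ be the conjugate space, formed by the classes $[f^+]$. On
$\mathcal{H}=\overline{\mathcal{K}}\oplus\overline{\mathcal{K}^+}$ Dirac conjugation
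gives an antiunitary involution $\Theta$ which exchanges the summands. The field
algebra $\mathcal{F}$ is the unital $C^*$-algebra generated by elements $B(v)$,
linear in $v\in\mathcal{H}$, with
$$B(v)^*=B(\Theta v),\qquad B(v)^*B(w)+B(w)B(v)^*=\langle v,w\rangle .$$
Thus $\|B(v)\|\leq\|v\|$, and the $B(v)$ with $v\in\overline{\mathcal{K}}$ already
generate $\mathcal{F}$ as a $C^*$-algebra. For a relatively compact open set
$\mathcal{O}$, let $\mathcal{B}(\mathcal{O})$ be the unital $*$-algebra generated by
the $B([f])$ with $f\in\Gamma_0(DM)$ and $\supp f\subset\mathcal{O}$. Its norm closure
is the local algebra $\mathcal{F}(\mathcal{O})$.

\section{Stationary spacetimes}

From now on $M$ is stationary: it carries a one-parameter group $\alpha_t$ of
isometries whose Killing field $\xi$ is timelike. Static spacetimes are a special
case. The flow lifts to $SM$ and acts on sections of $DM$ by operators
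$\hat\alpha_t$ which commute with $P$. Setting $U(t)[f]=[\hat\alpha_tf]$ defines a
unitary group on $\overline{\mathcal{K}}$, strongly continuous by Proposition
\ref{basic}. The time translations of $\mathcal{F}$ are the automorphisms given by
$\tau_tB(v)=B(U(t)v)$ for $v\in\overline{\mathcal{K}}$.

\begin{pro}\label{chart}
Every point of $M$ has a coordinate neighbourhood $I\times X$, with $I$ an
interval and $X\subset\rz^3$ a ball, and a spin frame over it, in which $\alpha_t$
and $\hat\alpha_t$ act by translation of the first coordinate $x_0$ and
$$P=c\,\partial_0+Q .$$
Here $c$ is a smooth matrix function on $X$ and $Q$ is an operator of Dirac type
on $X$.
\end{pro}
\begin{proof}
Take a small hypersurface $X$ through the point, transversal to $\xi$, and a spin
frame along $X$ whose tetrad $e_0,\ldots,e_3$ has $e_0$ parallel to $\xi$. Transport
both by the flow. Then $\xi=\partial_0$, and the coefficients of $P$ do not depend
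on $x_0$ because $P$ commutes with $\hat\alpha_t$. A nonzero covector
$k=\sum_{j=1}^3k_j\,dx_j$ annihilates $e_0$, and hence
$$\sigma_Q(k)=-i\sum_{l=1}^3k(e_l)\gamma^l,\qquad
  \sigma_Q(k)^*\sigma_Q(k)=\sum_{l=1}^3k(e_l)^2>0 .$$
So $Q$ is of Dirac type.
\end{proof}

For a state $\omega$ on $\mathcal{F}$ let $(\pi,\mathcal{H}_\omega,\Omega)$ be its GNS
triple. If $\omega$ is $\tau_t$-invariant, then
$\tilde U(t)\pi(A)\Omega=\pi(\tau_tA)\Omega$ defines a strongly continuous unitary
group $\tilde U(t)=e^{it\tilde H}$.

\begin{definition}
A ground state is an invariant state with $\tilde H\geq0$. A KMS state at inverse
temperature $\beta>0$ is a state $\omega$ such that, for all $A,A'\in\mathcal{F}$,
some bounded continuous function $F$ on $0\leq\operatorname{Im}z\leq\beta$,
holomorphic in the interior, has the boundary values
$$F(t)=\omega(A'\tau_t(A)),\qquad F(t+i\beta)=\omega(\tau_t(A)A').$$
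\end{definition}

KMS states are invariant too: for $A'=1$ the function $F$ extends periodically to
a bounded entire function, and so is constant.

\section{Cyclicity of ground and KMS states}

\begin{definition}
A state has the Reeh-Schlieder property if
$\pi(\mathcal{F}(\mathcal{O}))''\Omega$ is dense in $\mathcal{H}_\omega$ whenever
$\mathcal{O}\subset M$ is nonempty, open and relatively compact.
\end{definition}

\begin{theorem}[Strohmaier \cite{S1,S2}]\label{rsp}
On a connected, oriented, time-oriented, globally hyperbolic 4 dimensional
spacetime which is stationary, and in particular on a static one, every ground
state and every KMS state of the free Dirac field has the Reeh-Schlieder
property.
\end{theorem}

Fix such a state $\omega$, which need not be quasifree, and a nonempty relatively
compact open set $\mathcal{O}$. The state enters only through the following
standard lemma.

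\begin{lem}\label{inv}
The space $\mathcal{E}=\overline{\pi(\mathcal{B}(\mathcal{O}))\Omega}$ is invariant
under all $\tilde U(t)$.
\end{lem}
\begin{proof}
Let $A\in\mathcal{B}(\mathcal{O})$, and let $\mu$ be the spectral measure of
$\tilde H$ in the vector $\pi(A)\Omega$. We claim that
$\int e^{-\beta\nu}d\mu(\nu)<\infty$. For a ground state this is clear, with any
$\beta>0$. For a KMS state take $A'=A^*$, so that $F(t)=\int e^{it\nu}d\mu(\nu)$, and
put $G(z)=(4\pi\epsilon)^{-1/2}e^{-z^2/4\epsilon}$. A shift of contour gives
$$\int e^{-\beta\nu-\epsilon\nu^2}d\mu(\nu)=\int G(t-i\beta)F(t)\,dt
  =\int G(t)F(t+i\beta)\,dt\leq\sup|F| ,$$
and the claim follows as $\epsilon\downarrow0$.

For $\psi\perp\mathcal{E}$ the function $\langle\psi,e^{iz\tilde H}\pi(A)\Omega\rangle$
is therefore continuous on $0\leq\operatorname{Im}z\leq\beta/2$ and holomorphic in
the interior. Since $A$ involves only finitely many test sections,
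$\tau_tA\in\mathcal{B}(\mathcal{O})$ for small $|t|$, and so the function vanishes on
a real interval. By the reflection principle it vanishes identically. Thus
$\tilde U(t)\pi(A)\Omega\in\mathcal{E}$ for all $t$.
\end{proof}

It remains to see that the time translates of $\mathcal{B}(\mathcal{O})$ generate
$\mathcal{F}$. We begin with the Carleman inequality.

\begin{lem}\label{carleman}
Near a point $p\in\rz^3$ let $L$ be of Dirac type, and let $s$ be a smooth real
function with $s(p)=0$ and $[L,s]=1$. There are $\delta,\lambda_0>0$ and an open
neighbourhood $W\subset\{|s|<\delta\}$ of $p$ such that the weight
$\rho=e^{\lambda(s+\delta)^2/2}$ satisfies
$$\sqrt\lambda\,\|\rho u\|\leq2\|\rho Lu\|
  \qquad\text{for all } u\in C_0^\infty(W,\cz^4),\ \lambda\geq\lambda_0 .$$
\end{lem}
\begin{proof}
Since $\sigma_L(k)$ is a normal matrix, the second order terms of $[L^*,L]$ cancel.
By (\ref{reg}) with $r=0$ there is thus a constant $C>0$ with
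$$\|[L^*,L]v\|\leq C(\|Lv\|+\|v\|)$$
for all test functions $v$ in a small ball about $p$. Put $\delta=1/(2C)$, and let
$W$ be the part of this ball where $|s|<\delta$. Because $[L,s]=1$ and
$[L^*,s]=-1$, the operator $L_\lambda=\rho L\rho^{-1}=L-\lambda(s+\delta)$ satisfies
\begin{equation}\label{comm}
 [L_\lambda^*,L_\lambda]=2\lambda+[L^*,L].
\end{equation}
For $v=\rho u$ we have $\|Lv\|\leq\|L_\lambda v\|+2\delta\lambda\|v\|$, and so
\begin{align*}
 \|L_\lambda v\|^2\geq\langle v,[L_\lambda^*,L_\lambda]v\rangle
 &\geq2\lambda\|v\|^2-C\bigl(\|L_\lambda v\|+2\delta\lambda\|v\|+\|v\|\bigr)\|v\|\\
 &\geq(\lambda-C-C^2/4)\|v\|^2-\|L_\lambda v\|^2 .
\end{align*}
This gives the assertion with $\lambda_0=2C+C^2/2$.
\end{proof}

We apply this inequality to a whole family of functions at once. No single
member of the family is assumed to satisfy a closed differential equation.

\begin{lem}\label{family}
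On a ball $X\subset\rz^3$ let $D$ be of Dirac type and let $a$ be a smooth matrix
function. Let $\mathcal{U}$ be a bounded subset of some $H^r_\loc(X,\cz^4)$ with
\begin{equation}\label{closed}
 D\,\mathcal{U}\subset a\,\mathcal{U}.
\end{equation}
If the elements of $\mathcal{U}$ vanish on a common nonempty open set, they vanish
on $X$.
\end{lem}
\begin{proof}
By (\ref{closed}) and (\ref{reg}), $\mathcal{U}$ is bounded in $H^{r+1}_\loc$, and by
induction in every local Sobolev space. In particular its elements are smooth.

Let $Z$ be the closure in $X$ of the union of their supports, and suppose
$Z\neq\emptyset$. As $Z\neq X$, it has a boundary point in $X$. Choose
$q\in X\setminus Z$ so close to this point that the distance from $q$ to $Z$ is
attained, say at $p\in Z$. The function
$$s(x)=|p-q|^2-|x-q|^2-|x-p|^2$$
satisfies $s(p)=0$, $ds(p)\neq0$, and $s(x)\leq-|x-p|^2$ on $Z$. Near $p$, Lemma
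\ref{carleman} applies to $L=\sigma_D(ds)^{-1}D$ and provides $\delta$, $W$ and
$\rho$. Choose $0<\epsilon<\delta$ and a real $\chi\in C_0^\infty(W)$ with $\chi(x)=1$
for $|x-p|^2<\epsilon$. On $Z\cap\supp d\chi$ we have $-\delta<s\leq-\epsilon$, and
hence $\rho\leq\rho_0:=e^{\lambda(\delta-\epsilon)^2/2}$ there. Put
$$N_\lambda=\sup_{u\in\mathcal{U}}\|\rho\chi u\|<\infty .$$
For $u\in\mathcal{U}$ there is $\tilde u\in\mathcal{U}$ with $Du=a\tilde u$, so that
$$L(\chi u)=\sigma_D(ds)^{-1}a\,\chi\tilde u+\sigma_L(d\chi)\,u .$$
After multiplication by $\rho$ the two terms have norms at most $C_1N_\lambda$ and
$C_2\rho_0$, with constants independent of $u$ and $\lambda$. Applying Lemma
\ref{carleman} to $\chi u$ and taking the supremum over $u$ gives
$$\sqrt\lambda\,N_\lambda\leq2C_1N_\lambda+2C_2\rho_0 .$$
Hence $\|(\rho/\rho_0)\chi u\|\leq1$ for all $u\in\mathcal{U}$ and all large $\lambda$.
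But where $s>-\epsilon$, the quotient $\rho/\rho_0$ increases to infinity with
$\lambda$, so $\chi u=0$ there. All $u\in\mathcal{U}$ thus vanish on one
neighbourhood of $p$, contrary to $p\in Z$.
\end{proof}

\begin{lem}\label{dense}
The vectors $U(t)[f]$ with $t\in\rz$ and $\supp f\subset\mathcal{O}$ span a dense
subspace of $\overline{\mathcal{K}}$.
\end{lem}
\begin{proof}
Suppose that their orthogonal complement is nonzero. It is invariant under
$U(t)$, and we write $U(t)=e^{itH}$ on it. For $E>0$ large enough the spectral
subspace $\mathcal{N}$ of $H$ belonging to $[-E,E]$ is nonzero. Both $U(t)$ and $H$
map $\mathcal{N}$ into itself, and $\|H\phi\|\leq E\|\phi\|$ for $\phi\in\mathcal{N}$.

Let $Y\subset M$ be the closure of the union of the supports of the distributions
$\langle\phi,[\,\cdot\,]\rangle$, $\phi\in\mathcal{N}$. This set is
$\alpha_t$-invariant and disjoint from $\mathcal{O}$. It is nonempty because the
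classes $[f]$ are dense. Since $M$ is connected, $Y$ has a boundary point. Around
it we take a chart $I\times X$ as in Proposition \ref{chart}, relatively compact
in a larger such chart. By invariance $Y\cap(I\times X)=I\times Y_0$, where $Y_0$ is
closed in $X$ and $\emptyset\neq Y_0\neq X$.

Fix $g\in C_0^\infty(I)$ and define distributions on $X$ by
$$u_\phi(f)=\langle\phi,[g\otimes f]\rangle,\qquad
  \phi\in\mathcal{N},\ f\in C_0^\infty(X,\cz^4).$$
Proposition \ref{basic} and Sobolev's inequality give
$|u_\phi(f)|\leq C\|\phi\|\,\|f\|_{H^{j+2}}$. Hence
$\mathcal{U}=\{u_\phi;\ \phi\in\mathcal{N},\ \|\phi\|\leq1\}$ is bounded in
$H^{-j-2}_\loc$. Differentiating the identity
$$\langle\phi,[g(\cdot-t)\otimes f]\rangle=\langle e^{-itH}\phi,[g\otimes f]\rangle$$
at $t=0$ yields $\langle\phi,[g'\otimes f]\rangle=u_{iH\phi}(f)$. The Dirac equation
now reads
$$0=\langle\phi,[P(g\otimes f)]\rangle=u_{iH\phi}(cf)+u_\phi(Qf),$$
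that is,
$$Q^Tu_\phi=-Ec^T\,u_{iH\phi/E}.$$
Since $iH/E$ preserves the unit ball of $\mathcal{N}$, this is (\ref{closed}) with
$D=Q^T$ and $a=-Ec^T$. The operator $Q^T$ has symbol $-\sigma_Q(k)^T$ and so is of
Dirac type. All $u_\phi$ vanish on $X\setminus Y_0$, and by Lemma \ref{family} they
vanish on $X$. This holds for every $g$, and the products $g\otimes f$ span a dense
subspace of $C_0^\infty(I\times X,\cz^4)$. Therefore $Y$ does not meet $I\times X$,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rsp}]
The space $\mathcal{E}$ is invariant under $\pi(\mathcal{B}(\mathcal{O}))$, and by Lemma
\ref{inv} also under
$\tilde U(t)\pi(\mathcal{B}(\mathcal{O}))\tilde U(-t)=\pi(\tau_t\mathcal{B}(\mathcal{O}))$
for every $t$. By Lemma \ref{dense} and $\|B(v)\|\leq\|v\|$, the $*$-algebras
$\tau_t\mathcal{B}(\mathcal{O})$ generate a norm dense subalgebra of $\mathcal{F}$. So
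$\mathcal{E}$ is invariant under $\pi(\mathcal{F})$. As it contains $\Omega$, we obtain
$\mathcal{H}_\omega=\mathcal{E}\subset\overline{\pi(\mathcal{F}(\mathcal{O}))''\Omega}$.
\end{proof}

\section{Conclusions and Outlook}

The density statement behind the Reeh-Schlieder property follows from the
spectral theorem, interior elliptic regularity and the identity (\ref{comm}).
The Lichnerowicz formula, the Euclidean field equation, generalized eigenvectors
and Aronszajn's theorem are not needed. A hypersurface orthogonal to $\xi$ was
never used, and the terms of order zero in $P$ matter only through their
invariance under the flow. The argument does use that the field equation is of
first order. The Klein-Gordon and Proca fields, which are covered by \cite{S2},
would require a second order replacement for Lemma \ref{carleman}.

\end{document}
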